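\documentclass[preprint,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\slashed}
\newcommand{\F}{\hat F}
\newcommand{\Cb}{\overline{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{Gross-Llewellyn Smith and Bjorken sum rules with the twist-four term at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $O(\alpha_s)$ correction to the twist-four Wilson coefficient of the Gross-Llewellyn Smith and Bjorken sum rules. Earlier analyses used the tree-level coefficient, at most with leading-logarithmic evolution. In the $\MS$ scheme both twist-four terms acquire the factor $1-(\alpha_s/\pi)\,[29/36+(8/9)\ln(Q^2/\mu^2)]$. The approximate proportionality of the two sum rules is thereby replaced by a relation that holds through order $\alpha_s/Q^2$. We also give the corresponding expression in analytic QCD and apply the result to neutrino data.
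\end{abstract}

\maketitle

\section{Introduction}

The Gross-Llewellyn Smith (GLS) sum rule \cite{GLS} concerns the integral
\be
C_{GLS}(Q^2)=\int_0^1 dx\,F_3(x,Q^2),\qquad F_3=\tfrac12\bigl(F_3^{\nu p}+F_3^{\bar\nu p}\bigr),
\ee
which tends to 3 at large $Q^2$. Its twist-two part, like that of the Bjorken sum rule (BSR) \cite{Bj}, has been computed through $\alpha_s^4$ \cite{LV,BCK,BCKR}. Heavy-quark corrections have reached two loops \cite{HQ}, and both integrals have been evaluated on the lattice \cite{Can,Crawford}.

Gabdrakhmanov {\it et al.} \cite{Gab} recently fitted GLS data in conventional and analytic perturbation theory (PT and APT). They found that $C_{GLS}\approx(18/g_A)\Gamma_1^{p-n}$, a relation suggested by Ref.~\cite{Kataev}, works only for $Q^2\geq5$ GeV$^2$, and they attributed its failure to the twist-four terms. Those terms were parametrized without radiative corrections.

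The theory of the twist-four terms is indeed far behind that of twist two. Their tree-level coefficient and one-loop anomalous dimension date from 1982 \cite{SV,JS} (see also \cite{JU,KUYK}), and fits that go beyond a constant coefficient use this input \cite{CP,Pas}. One-loop coefficients are known at twist three \cite{JO}. To our knowledge, the one-loop twist-four coefficient has not been obtained for either sum rule. We calculate it here.

Section II states the result for the GLS sum rule and derives it. Section III treats the BSR and the relation between the two integrals. Numerical consequences are given in Section IV and conclusions in Section V.

\section{Gross-Llewellyn Smith sum rule}

We take the quarks to be massless and include the elastic peak in all moments. Target-mass effects are separated by passing to the Nachtmann moment ${\cal M}_{GLS}$, which receives contributions only from spin-one operators \cite{Nacht}:
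\be
C_{GLS}={\cal M}_{GLS}+\frac{2m_N^2}{3Q^2}\int_0^1dx\,x^2F_3+O(Q^{-4}).
\label{TM}
\ee
Our main result is the operator product expansion (OPE)
\begin{gather}
{\cal M}_{GLS}=3\left[1-D(Q^2)+\frac89\,\frac{h(\mu)}{Q^2}\,C_4\right]+O(Q^{-4}),
\label{OPE}\\
\boxed{\;C_4=1+a\left[\frac{13}{3}C_F-3C_A-\frac83C_F\,\ell\right]+O(a^2)\;}
\label{C4}
\end{gather}
where $a=\alpha_s(\mu^2)/4\pi$, $\ell=\ln(Q^2/\mu^2)$, and $D$ is the twist-two series. The parameter $h$ is the reduced matrix element of the twist-four operator, defined in (\ref{h}) below. The constant in (\ref{C4}) is new. The twist-four term $\mu_4/Q^2$ of Ref.~\cite{Gab} corresponds to $C_4=1$.

{\it Operators.} We work in Euclidean space with $d=4-2\ep$ and use
\be
P_\mu=-iD_\mu,\qquad F_{\mu\nu}=[P_\mu,P_\nu]=igG_{\mu\nu},\qquad
\F=\tfrac12F_{\mu\nu}\gamma_\mu\gamma_\nu,\qquad \s P^2=P^2+\F .
\ee
Choose three physical axes $i,j,k=1,2,3$ and call them parallel. The other $d-3$ axes are perpendicular. Put $\Gamma=\gamma_1\gamma_2\gamma_3$. The spin-one part of the antisymmetric forward Compton tensor is isolated by
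\be
\Pi[T]=\frac d6\,\bigl\langle\epsilon_{ijk}\,q_j\,T_{ik}\bigr\rangle ,
\label{Pi}
\ee
with an average over all directions of $q$. Direct and crossed graphs have the same projection. The operators that occur are
\be
J=\bar\psi\Gamma\psi,\qquad O=\bar\psi\F_\parallel\Gamma\psi,\qquad E=\bar\psi\F_\perp\Gamma\psi ,
\ee
where $\F_\parallel$ ($\F_\perp$) has both indices parallel (perpendicular). We use the same letters for their Dirac kernels. The operator $O$ is proportional to a component of $\bar\psi F_{[\mu\nu}\gamma_{\rho]}\psi$, which in four dimensions is dual to $g\bar\psi\tilde G_{\sigma\rho}\gamma_\rho\psi$. The operator $E$ is evanescent: it vanishes at $d=4$.

In the GLS case an anticommuting $\gamma_5$ is moved to the end of the quark line. All three operators then carry an extra $\gamma_5$, which we suppress, and the flavor structure $u+d$. Four-quark operators have dimension at least six. So do purely gluonic operators with the required negative $C$ parity. At one loop we therefore need only graphs with both currents on the open quark line.

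We renormalize $O$ in the $\MS$ scheme, and $E$ so that its matrix elements vanish \cite{BW}. With $J$ normalized as the conserved current,
\be
h(\mu)=\langle N|O(\mu)|N\rangle\big/\langle N|J|N\rangle .
\label{h}
\ee

{\it Propagators.} As in Ref.~\cite{SV}, we expand in a background gluon field, using background Feynman gauge \cite{BG}. A function of $p$ stands for the totally symmetrized function of $P$. Derivatives of $F$ and terms quadratic in $F$ do not contribute at dimension five. Operator products and propagators then take the form
\begin{gather}
f\star g=fg+\tfrac12F_{\mu\nu}\,\partial_\mu f\,\partial_\nu g,\nonumber\\
S(p)=\frac{\s p}{p^2}-\frac{p\wedge\F}{p^4},\qquad
{\cal D}_{\rho\sigma}(k)=\frac{\delta_{\rho\sigma}}{k^2}-\frac{2F^{\rm adj}_{\rho\sigma}}{k^4}.
\end{gather}
The wedge denotes the antisymmetrized product of Dirac matrices, so that $p\wedge\F=\frac12\{\s p,\F\}$. We call the second term of each propagator its spin term.

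In coordinate space, symmetrization amounts to factoring out a straight Wilson line. The quark and gluon Wilson lines between two vertices combine into a single fundamental one. The color factors are $T^aFT^a=\Cb F$, with $\Cb=C_F-C_A/2$, and $T^aF^{\rm adj}_{ab}T^b=\frac12C_AF$. Hence a gluon exchanged across a quark chain $Y_0+Y_1$, with $Y_1$ linear in $F$, gives
\be
{\cal G}[Y](p)=\int_K\left[\frac{\gamma_\rho\bigl(C_FY_0(K)+\Cb\,Y_1(K)\bigr)\gamma_\rho}{(K-p)^2}
-C_A\frac{F_{\rho\sigma}\gamma_\rho Y_0(K)\gamma_\sigma}{(K-p)^4}\right],
\label{G}
\ee
where $\int_K=g^2\int d^dK/(2\pi)^d$. For an antisymmetrized product of rank $n$ we have $\gamma_\rho X\gamma_\rho=(-1)^n(d-2n)X$.

The bare Wilson coefficients follow by expanding the integrands in $p$ and $F$. After the projection (\ref{Pi}), the possible dimension-five structures are $p^2\Gamma$, $\s p\Gamma\s p$, $O$, $E$ and $[\F,\Gamma]$. The last cancels between mirror graphs by charge conjugation. The equations of motion give
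\be
p^2\Gamma\to-O-E,\qquad \s p\Gamma\s p\to-\tfrac12F_{\mu\nu}\gamma_\mu\Gamma\gamma_\nu=-O+E .
\label{eom}
\ee
At one loop only the coefficient of $O$ is needed. There we can take $p$ and $F$ parallel and replace $p^2\Gamma$ by $-O$. Writing $F_{ij}=\epsilon_{ijk}H_k$, we have $O=-\s H$.

{\it Tree level.} Set $q^2=1$ and $R=q+p$. We use $\epsilon_{ijk}q_j\gamma_i\s R\gamma_k=\{\s R,\s q_\parallel\Gamma\}$ and, through order $p^2$,
\be
d\left\langle\frac{q_\alpha R_\rho}{(R^2)^\lambda}\right\rangle=\delta_{\alpha\rho}
-\frac{\lambda(d-2\lambda)}{d+2}\bigl(p^2\delta_{\alpha\rho}+2p_\alpha p_\rho\bigr).
\ee
With (\ref{eom}), the two structures in the propagator project as
\be
\Pi\Bigl[\frac{\gamma_i\s R\gamma_k}{(R^2)^\lambda}\Bigr]=J+\frac{\lambda(d-2\lambda)}{3(d+2)}(5O+3E),\qquad
\Pi\bigl[\gamma_i(q\wedge\F)\gamma_k\bigr]=-\frac13O+E .
\label{proj}
\ee
The Born term is therefore $J+t_OO+t_EE$, where
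\be
t_O=\frac{2(3d-4)}{3(d+2)},\qquad t_E=-\frac{4}{d+2}.
\label{tree}
\ee
At $d=4$ we recover the known value $t_O=8/9$. Since $t_E\neq0$, the mixing of $E$ into $O$ will contribute to (\ref{C4}).

{\it Integrals.} Let $K'=K+q$, $s=K^2$ and $s'=K'^2$. Let $K_T$ be the part of $K$ orthogonal to $q$, and $\kappa=K_T^2/(d-1)$. The loop integrals and the three Compton graphs below are given in units of
\be
I_0=\int_K\frac1{ss'}=a\Bigl(\frac1\ep+2-\ell\Bigr)+O(\ep).
\ee
The standard one-loop formula implies
\be
\int_K\frac{(1-s)^m}{s^ns'}=(-1)^{n-1}\binom{d-3+m}{n-1}.
\ee
With a single power of $s'$ in the denominator we may set $Kq=-(1+s)/2$, $K'q=-KK'=(1-s)/2$ and $K_T^2=-(1-s)^2/4$. For $n=2,3,4$, and with $I=(d-2)(d-3)/24$, this gives
\begin{gather}
\int_K\frac{\kappa}{s^ns'}=\frac14,\ \ \frac{2-d}8,\ \ I;\qquad
\int_K\frac{K'q}{s^ns'}=\frac{2-d}2,\ \ 6I,\ \ 2(4-d)I;\nonumber\\
\int_K\frac{\kappa\,K'q}{s^4s'}=\frac{d(d-2)}{48},\qquad
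\int_K\frac{K_T^4}{(d^2-1)s^4s'}=-\frac d{96}.
\label{int1}
\end{gather}
One Feynman parameter gives the remaining integrals. With $\tau_{\mu\nu}=\delta_{\mu\nu}+(d-6)q_\mu q_\nu$,
\begin{gather}
\int_K\frac{K_\mu K'_\nu}{s^3s'}=\frac{2-d}8\tau_{\mu\nu},\qquad
\int_K\frac{K_\mu K'_\nu}{s^2s'^2}=\frac{4-d}4\tau_{\mu\nu},\nonumber\\
\int_K\frac{K'q}{s^2s'^2}=4\int_K\frac{\kappa}{s^3s'^2}=\frac{(d-3)(d-6)}2 .
\label{int2}
\end{gather}

{\it Self-energy graph.} From (\ref{G}),
\be
\Sigma={\cal G}[S](R)=-\frac{d-2}2C_F\frac{\s R}{(R^2)^{\ep}}-\omega\frac{R\wedge\F}{(R^2)^{1+\ep}},\qquad
\omega=\frac{(4-d)(6-d)}2\Cb+(d-2)C_A .
\label{Sigma}
\ee
The operator $\s Pf(\s P^2)$ is represented by $\s pf(p^2)+f'(p^2)\,p\wedge\F$. It follows that
\be
S\star\Sigma\star S=-\frac{d-2}2C_F\frac{S(R)}{(R^2)^\ep}-\omega\frac{R\wedge\F}{(R^2)^{2+\ep}} .
\ee
Applying (\ref{proj}) with $\lambda=3-d/2$, we find the coefficient of $O$:
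\be
r_\Sigma=-\frac{d-2}6\,C_F\left[1+\frac{5(6-d)(d-3)}{d+2}\right]+\frac\omega3 .
\label{rS}
\ee

{\it Vertex graphs.} The two graphs contribute equally. The left one is $V\star S(R)\,\gamma_k$, where $V={\cal G}[S(K)\star\s e\,S(K')]$. The vector $e$ carries the index $i$, and (\ref{Pi}) allows us to set $eq=0$. There are three contributions.

(a) At $F=0$ the numerator of $V$ is
\[
(6-d)\,K\wedge e\wedge q+(2-d)\bigl[(Ke)(2\s K+\s q)-(KK')\s e\bigr].
\]
We expand the gluon propagator as $1/s+2(Kp)/s^2+[4(Kp)^2-sp^2]/s^3$ and use (\ref{int1}). With $\zeta=pq$,
\begin{align}
\frac{V_0}{(d-2)C_F}={}&(b_0+b_1\zeta+b_2\zeta^2+b_3p^2)\,\s e
+\Bigl(\frac12+\frac{d-6}3\zeta\Bigr)(pe)\s q\nonumber\\
&+\frac d6(pe)\s p+(c_0+c_1\zeta)\,p\wedge e\wedge q,
\label{V0}
\end{align}
where
\begin{gather}
b_0=\frac{d-3}2,\qquad b_1=\frac{d^2-8d+14}4,\qquad b_2=\frac{(d-6)(d^2-9d+16)}{12},\nonumber\\
b_3=\frac{2d^2-15d+24}{12},\qquad c_0=\frac{d-6}4,\qquad c_1=\frac{(d-6)^2}6 .
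\end{gather}
Put $\sigma=q_\parallel^2$ and $\eta=\sigma p^2-\zeta^2$. Multiply the four Dirac structures in (\ref{V0}) on the right by $\epsilon_{ijk}q_j\s R\gamma_k$. Their components along $\Gamma$ are, in order,
\[
2(\sigma+\zeta),\qquad-\eta,\qquad\eta,\qquad\eta-2\zeta(1-\sigma).
\]
Now use $1/R^2=1-2\zeta+4\zeta^2-p^2+\dots$ and the averages $\langle\sigma\rangle=3/d$, $\langle\zeta^2\rangle=p^2/d$, $\langle\sigma\zeta^2\rangle=5p^2/[d(d+2)]$. The second-order term is $(d-2)C_F\,y\,p^2\Gamma$, with
\begin{align}
y&=\frac{5(b_2-2b_1+4b_0)-(d-3)(c_1-2c_0)}{3(d+2)}+b_3-b_0+\frac{b_1-2b_0+c_0}3+\frac{d-3}{18}\nonumber\\
&=\frac{12d^3-145d^2+504d-576}{36(d+2)} .
\end{align}

(b) Next we take the terms with $F$ outside the loop. Define $v_\mu=F_{\mu\nu}q_\nu$ and $w_\mu=F_{\mu\nu}e_\nu$. For $X=(ev)$, $e\wedge v$ and $q\wedge w$, the vector part of $\epsilon_{ijk}q_jX\gamma_k$ is $v\times q$, $q\times v$ and $2(qH)q$, respectively. Since $v=q\times H$, the projection gives
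\be
(ev)\to-\tfrac13O,\qquad e\wedge v\to\tfrac13O,\qquad q\wedge w\to-\tfrac13O .
\label{rules}
\ee
Terms of rank four do not contribute. In units of $(d-2)C_F$, the spin term of $S(R)$ gives $b_0O/3$. The derivative term of $V_0\star S(R)$ gives
\be
-\frac{b_1}2\bigl[(ev)+e\wedge v\bigr]-\frac14\bigl[(ev)+q\wedge w\bigr]
+\frac{c_0}2\bigl[e\wedge v+q\wedge w\bigr]\to\frac16O .
\ee
Together they contribute $\frac16(d-2)^2C_F\,O$.

(c) For $F$ inside the loop we set $p=0$. Integration by parts turns the derivative term of the star product into $\frac12[\F,\s K]\s e\s K'/(s^3s')$. Adding the three spin terms, we get
\be
V_1=-\Cb\int_K\gamma_\rho\left[\frac{\s K\F\s e\s K'}{s^3s'}+\frac{\s K\s e\,(K'\wedge\F)}{s^2s'^2}\right]\gamma_\rho
-C_A\int_K\frac{F_{\rho\sigma}\gamma_\rho\s K\s e\s K'\gamma_\sigma}{s^3s'} .
\label{V1}
\ee
Let $\tau[X]=\tau_{\mu\nu}\gamma_\mu X\gamma_\nu$ and $U=e\wedge\F$. Then $\F\s e=U+\s w$, $\s e\F=U-\s w$ and $\tau[\s e]=2(4-d)\s e$. By (\ref{int2}),
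\be
V_1=\frac{\Cb}4\gamma_\rho\Bigl\{(d-3)\tau[U]+\tau[\s w]-(d-4)^2(U-\s w)\Bigr\}\gamma_\rho
+\frac{(d-2)(d-4)}2C_AU .
\ee
After multiplication by $\s q$, the rules (\ref{rules}) send $U$, $\s w$, $\tau[U]$ and $\tau[\s w]$ to $\frac13O$, $\frac23O$, $0$ and $\frac23(2-d)O$.

Adding (a)--(c) and doubling, we obtain
\be
r_V=C_F\Bigl[\frac{(d-2)^2}3-2(d-2)y\Bigr]
+\Cb\Bigl[\frac{(d-2)^2}3-\frac{(d-4)^2(d+2)}6\Bigr]+C_A\frac{(d-2)(d-4)}3 .
\label{rV}
\ee

{\it Box graph.} This graph is ${\cal G}[S\star W\star S]$ with $W=\Pi[\gamma_iS(K')\gamma_k]$. We first average over $q$ at fixed $K$ and $Kq$, and then over $u=K/|K|$. The first step replaces $q_\alpha K'_\rho$ by $A\delta_{\alpha\rho}+Bu_\alpha u_\rho$, with $A=\kappa/s$ and $B=K'q-dA$. Thus
\be
W_0=\frac d{6s'}\bigl[(6A+B)\Gamma+B\,\s u\Gamma\s u\bigr],\qquad
W_1=-\frac d{3s'^2}\bigl[A\s H+B(uH)\s u\bigr].
\ee
By (\ref{int1}), the integrals of $A$ and $B$ with weight $1/(s^3s')$ are $I$ and $(6-d)I$. There are four contributions to the coefficient of $O$.

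(a) The expansion of the gluon propagator requires
\[
\langle4(up)^2-p^2\rangle=\frac{4-d}dp^2,\qquad
\bigl\langle[4(up)^2-p^2]\,\s u\Gamma\s u\bigr\rangle=\frac{d^2-8d+20}{d(d+2)}p^2\Gamma .
\]
It contributes
\[
-\frac{(6-d)I}6\,C_F\left[(12-d)\frac{d^2-8d+20}{d+2}+(6-d)(4-d)\right].
\]

(b) Since $\langle\s u\Gamma\s u\rangle=(6-d)\Gamma/d$, the gluon spin term contributes $-4(6-d)I\,C_A$.

(c) In the star products we remove the derivatives from $W_0$ by parts. Combined with the spin terms of the two outer quark propagators, the integrand between $\Cb\gamma_\rho$ and $\gamma_\rho$ becomes
\be
\frac1{2s^3}\Bigl[\{\F,\s uW_0\s u\}-3\,\s u\{\F,W_0\}\s u-F_{\mu\nu}\gamma_\mu W_0\gamma_\nu\Bigr].
\ee
The bracket averages to $2O$ for the structure $\Gamma$ in $W_0$, and to $2(6-d)O/d$ for $\s u\Gamma\s u$. The contribution is $6I(2-d)\Cb$.

(d) By (\ref{int2}), the term $W_1$ contributes
\[
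\frac{2-d}3\,\Cb\int_K\frac{(2-d)A+B}{s^2s'^2}=(2-d)\frac{(d-3)^2(6-d)}{12}\,\Cb .
\]

The sum is
\be
r_B=I\left[-\frac{2(6-d)(3d^2-28d+72)}{3(d+2)}C_F+2(d^2-12d+24)\Cb-4(6-d)C_A\right].
\label{rB}
\ee
Because $I_0$ has a simple pole, we need only the value and first derivative of $r=r_\Sigma+r_V+r_B$ at $d=4$. They are collected in Table~\ref{Tab1}.

\begin{table}[!htb]
\begin{tabular}{|c|c|c|}
\hline
 & $r(4)$ & $r'(4)$\\
\hline
self-energy & $-\frac89C_F+\frac23C_A$ & $-\frac{17}{27}C_F-\frac13\Cb+\frac13C_A$\\
vertices & $\frac{92}{27}C_F+\frac43\Cb$ & $\frac{284}{81}C_F+\frac43\Cb+\frac23C_A$\\
box & $-\frac4{27}C_F-\frac43\Cb-\frac23C_A$ & $-\frac4{81}C_F-\frac83\Cb-\frac23C_A$\\
\hline
sum & $\frac{64}{27}C_F$ & $\frac{229}{81}C_F-\frac53\Cb+\frac13C_A$\\
\hline
\end{tabular}
\caption{Expansion of (\ref{rS}), (\ref{rV}) and (\ref{rB}) around $d=4$.}
\label{Tab1}
\end{table}

{\it Operator renormalization.} Consider $\bar\psi X\psi$ with $X=\frac12F_{\mu\nu}\Omega_{\mu\nu}$, where the Dirac matrix $\Omega_{\mu\nu}$ is antisymmetric in $\mu,\nu$. Its one-loop ultraviolet pole, in units of $a/\ep$, is
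\be
\frac{\Cb}4\gamma_\rho\gamma_\alpha X\gamma_\alpha\gamma_\rho-C_FX-2C_AX
-\bigl(\Omega_{\mu\nu}N_{\mu\nu}+\text{mirror}\bigr).
\label{UV}
\ee
The first term comes from gluon exchange between the quarks, and the second from quark field renormalization. The third is the contraction of the two quantum gluons in $F_{\mu\nu}$. In the last, one gluon runs from the operator to a quark: $N_{\mu\nu}$ is the residue of $\int_KT^aS(K)T^b\gamma_\sigma(k_\mu\star{\cal D}_{\nu\sigma})^{ab}$, with $k=p-K$. Its large-$K$ expansion gives
\be
N_{\mu\nu}=\frac{C_F}{12}\bigl(2\s p\,p_\mu\gamma_\nu+p^2\gamma_\mu\gamma_\nu\bigr)
+\frac{\Cb}4(\gamma_\mu\wedge\F)\gamma_\nu+\frac{C_A}8\bigl(\phi_\mu\gamma_\nu+2\gamma_\mu\phi_\nu\bigr),
\ee
where $\phi_\mu=F_{\mu\alpha}\gamma_\alpha$. After antisymmetrization in $\mu,\nu$, the equation $\s P\psi=0$ turns the first bracket into $-\gamma_\mu\phi_\nu-\gamma_\mu\gamma_\nu\F$. In the basis $Z_0=F_{\mu\nu}$, $Z_2=\gamma_\mu\wedge\phi_\nu$, $Z_4=\gamma_\mu\wedge\gamma_\nu\wedge\F$,
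\be
N=-\frac{C_F}{12}(Z_4+3Z_2-2Z_0)+\frac{\Cb}4(Z_4-Z_2)+\frac{C_A}8(3Z_2-Z_0).
\label{N}
\ee
For parallel $F$, the contractions of $\Omega$ with $(Z_0,Z_2,Z_4)$ are
\[
(2,\,-2,\,0)\,O\quad\text{for }X=O,\qquad\quad\bigl(0,\,0,\,-(d-3)(d-4)\bigr)\,O\quad\text{for }X=E .
\]
The mirror term doubles each result. In physical matrix elements, (\ref{UV}) therefore gives
\be
O_{\rm bare}=\Bigl(1-\frac{8C_F}3\frac a\ep\Bigr)O(\mu),\qquad
E_{\rm bare}=a\,z\,O(\mu),\qquad z=\frac{C_F}3-\Cb .
\label{Z}
\ee

{\it Finite part.} Insert (\ref{Z}) into $(t_O+I_0r)\,O_{\rm bare}+t_EE_{\rm bare}$. The poles cancel because $r(4)=\frac83C_F\,t_O(4)$. With $t_O'(4)=5/27$ and $t_E(4)=-2/3$, the coefficient of $O(\mu)$ is
\begin{align}
\frac89C_4&=\frac89+a\Bigl[(2-\ell)\,r(4)-2r'(4)+\frac{16}3C_F\,t_O'(4)-\frac23z\Bigr]\nonumber\\
&=\frac89+a\Bigl[\frac{104}{27}C_F-\frac83C_A-\frac{64}{27}C_F\,\ell\Bigr].
\end{align}
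The Born term $J$ corresponds to ${\cal M}_{GLS}=3$. This completes the derivation of (\ref{OPE}) and (\ref{C4}).

{\it Checks.} The following tests probe different parts of the calculation.

(i) The pole of the Compton graphs and the ultraviolet pole in (\ref{Z}) were obtained separately. Both reproduce the anomalous dimension of Refs.~\cite{SV,KUYK}.

(ii) The coefficient of $J$ from the same graphs is
\[
(d-2)C_FI_0\bigl[-\tfrac12+(d-3)+\tfrac14(6-d)(d-5)\bigr]=-7C_Fa .
\]
The finite renormalization of this current \cite{LV} adds $4C_Fa$, which gives the known $-\alpha_s/\pi$.

(iii) For $e=q$, Eqs.~(\ref{V1}) and (\ref{int2}) give $V_1=\omega\,q\wedge\F$. This is the Ward identity with (\ref{Sigma}), and it holds for every $d$.

(iv) For $X=\F$ in four dimensions, the contractions with $(Z_0,Z_2,Z_4)$ are $(2,-4,-2)\F$. Then (\ref{UV}) equals $-(5C_F-2C_A)\F$, the known chromomagnetic result \cite{SVZ}. This tests the $Z_4$ term of (\ref{N}), which determines $z$.

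\section{Bjorken sum rule}

The BSR integral $\Gamma_1^{p-n}=\int_0^1dx\,g_1^{p-n}$ is related to its Nachtmann moment by \cite{Nacht,JU}
\be
\Gamma_1^{p-n}={\cal M}_{BS}+\frac{2m_N^2}{9Q^2}\int_0^1dx\,x^2\bigl(5g_1^{p-n}+6g_2^{p-n}\bigr)+O(Q^{-4}).
\label{TMB}
\ee
Gluonic operators cancel in the proton--neutron difference. The calculation of Section II then applies as it stands, with flavor structure $u-d$ and no $\gamma_5$:
\be
{\cal M}_{BS}=\frac{g_A}6\left[1-D_{BS}(Q^2)+\frac89\,\frac{h_{BS}(\mu)}{Q^2}\,C_4\right]+O(Q^{-4}).
\label{BS}
\ee
Here $h_{BS}$ is defined as in (\ref{h}). In the customary notation the twist-four term is $\frac49m_N^2f_2^{p-n}(\mu)\,C_4/Q^2$.

The two twist-two series differ only by the singlet part $C^{SI}=D_{BS}-D$. For three flavors \cite{BCK,BCKR},\footnote{In the normalization of Ref.~\cite{Gab}, Eqs.~(22)--(26) of Ref.~\cite{BCKR} give $d_3=15.42-1.34\approx14.1$. The value $16.77$ used in Ref.~\cite{Gab} corresponds to the opposite sign of the four-loop singlet term.}
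\begin{align}
D_{BS}&=\frac{\alpha_s}\pi+3.583\Bigl(\frac{\alpha_s}\pi\Bigr)^2+20.22\Bigl(\frac{\alpha_s}\pi\Bigr)^3+175.7\Bigl(\frac{\alpha_s}\pi\Bigr)^4,\nonumber\\
C^{SI}&=1.24\Bigl(\frac{\alpha_s}\pi\Bigr)^3+15.3\Bigl(\frac{\alpha_s}\pi\Bigr)^4,
\end{align}
with $\alpha_s=\alpha_s(Q^2)$. Combining (\ref{OPE}) and (\ref{BS}), we find
\be
{\cal M}_{GLS}-\frac{18}{g_A}{\cal M}_{BS}=3C^{SI}+\frac83\,\frac{h(\mu)-h_{BS}(\mu)}{Q^2}\,C_4
+O\Bigl(\frac{\alpha_s^2}{Q^2},\frac1{Q^4}\Bigr).
\label{rel}
\ee
Together with (\ref{TM}) and (\ref{TMB}), this gives all corrections through order $\alpha_s/Q^2$ to the proportionality tested in Ref.~\cite{Gab}. They involve a single twist-four parameter, $h-h_{BS}$.

The whole non-singlet series has dropped out of (\ref{rel}), along with its renormalon ambiguity \cite{Beneke}. At twist two, the choice between PT and APT affects only the small term $C^{SI}$. The difference $h-h_{BS}$ is therefore the quantity for which the new correction is most useful.

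\section{Results}

For $C_F=4/3$ and $C_A=3$, and for any number of light flavors,
\be
C_4=1-\frac{\alpha_s}\pi\left[\frac{29}{36}+\frac89\ln\frac{Q^2}{\mu^2}\right].
\ee
At $\mu=Q$ the correction is $-11\%$ for $Q^2=1.26$ GeV$^2$ and $-6\%$ for $Q^2=12.6$ GeV$^2$, with the couplings of Table~\ref{Tab2}. It vanishes at $\mu^2=e^{29/32}Q^2$. A tree-level extraction at a given $Q^2$ thus measures the $\MS$ matrix element at $\mu^2\approx2.5\,Q^2$. Leading-logarithmic accuracy leaves this scale undetermined.

For use in analytic QCD, put $a_s=\beta_0\alpha_s/4\pi$ with $\beta_0=9$. One-loop evolution gives $h\propto a_s^\nu$ with $\nu=32/81$. The APT prescription replaces $a_s^\nu$ by its analytic image ${\cal A}_\nu$ \cite{APT}, so the twist-four term of (\ref{OPE}) becomes
\be
\frac{8h(Q_0)}{3Q^2}\;\frac{{\cal A}_\nu(Q^2)-\frac{29}{81}{\cal A}_{\nu+1}(Q^2)}{{\cal A}_\nu(Q_0^2)} .
\ee
The two-loop anomalous dimension, which we have not calculated, would add a relative correction proportional to $\alpha_s(Q^2)-\alpha_s(Q_0^2)$. For $Q\sim Q_0$ this is of second order.

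As an illustration, we apply (\ref{OPE}) in conventional PT to the six points of Ref.~\cite{Kim}, which include the quasi-elastic and target-mass corrections. We fix $\alpha_s/\pi=0.100$ at $\mu^2=3.16$ GeV$^2\approx m_\tau^2$ and use four-loop running with three flavors. The fit is linear in its one parameter and can be done by hand from Table~\ref{Tab2}.

\begin{table}[!htb]
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q^2$ [GeV$^2$] & data $\pm$ stat $\pm$ syst & $\alpha_s(Q^2)/\pi$ & $3(1-D)$ & $C_4$\\
\hline
1.26 & $2.39\pm0.08\pm0.14$ & 0.1368 & 2.074 & 1.001\\
2.00 & $2.49\pm0.08\pm0.10$ & 0.1150 & 2.342 & 0.960\\
3.16 & $2.55\pm0.06\pm0.10$ & 0.1000 & 2.487 & 0.919\\
5.01 & $2.78\pm0.06\pm0.19$ & 0.0887 & 2.580 & 0.878\\
7.94 & $2.82\pm0.07\pm0.19$ & 0.0800 & 2.642 & 0.838\\
12.59 & $2.80\pm0.13\pm0.18$ & 0.0729 & 2.689 & 0.797\\
\hline
\end{tabular}
\caption{The GLS data of Ref.~\cite{Kim} and the terms of (\ref{OPE}) for $\mu^2=3.16$ GeV$^2$.}
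\label{Tab2}
\end{table}

Treating the systematic errors first as uncorrelated and then as fully correlated, we obtain
\begin{align}
\tfrac83h(\mu)&=0.37\pm0.15\ {\rm GeV}^2,\qquad\chi^2/{\rm d.o.f.}=1.3/5,\nonumber\\
\tfrac83h(\mu)&=0.21\pm0.11\ {\rm GeV}^2,\qquad\chi^2/{\rm d.o.f.}=2.7/5 .
\end{align}
The positive sign agrees with the lattice indication \cite{Can}. These six points are described by conventional PT with one parameter, so the failure of PT reported in Ref.~\cite{Gab} does not apply to them.

The data are too imprecise to detect the radiative correction itself: $C_4=1$ also gives $\chi^2=1.3$ in the first fit. The quoted errors are experimental only. They omit charm effects and the uncertainty of $\alpha_s$, and the value of $h$ refers to $D$ truncated at $\alpha_s^4$. We have not refitted the lattice results, and we make no statement about $Q^2\lesssim1$ GeV$^2$.

\section{Conclusions}

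We have obtained the twist-four Wilson coefficient of the GLS and Bjorken sum rules at next-to-leading order, Eq.~(\ref{C4}). It is the same for both, and it completes their OPE for massless quarks through order $\alpha_s/Q^2$. At $\mu=Q$ it lowers the coefficient by 6--11\% over the range of the neutrino data.

To the same accuracy, the two sum rules obey the relation (\ref{rel}), which contains one twist-four parameter and no non-singlet twist-two series. Lattice results for both integrals now exist on a common ensemble \cite{Can,Crawford}. Once their discretization errors are under control, (\ref{rel}) can be used to determine $h-h_{BS}$ in the $\MS$ scheme.

\end{document}
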